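\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\He}{{\scriptscriptstyle\mathsf{H}}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\nuv}{\boldsymbol{\nu}}
\newcommand{\muv}{\boldsymbol{\mu}}
\newcommand{\xiv}{\boldsymbol{\xi}}

\begin{document}

\title{A Short Proof of the Performance vs.\ Feedback Tradeoff\\ for the Two-User MISO Broadcast Channel}
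\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-user MISO broadcast channel with channel estimates of fluctuating accuracy and delay, this work gives a short, self-contained proof of the degrees-of-freedom (DoF) region of Chen and Elia. In the scheme, the transmitter uses its delayed estimates to sort each codebook into lists of codewords that cause the same interference, and then announces the list of the codeword it sent. One inequality per user governs decoding, and these two inequalities are exactly the inner bound. There is no message splitting, lattice coding or enumeration of corner points. In the converse, a direct comparison of two scalar entropies replaces the extremal inequality and the optimization over covariances.

The inner bound for any number of antennas, and the whole theorem for two antennas, are proved under the original assumptions. With three or more antennas, an example shows that the outer bound is false under those assumptions alone. We prove it under the independence property that the original proof uses implicitly, and also for block fading with independent users and common coherence blocks.
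\end{abstract}

\section{Introduction}

\subsection{Channel model}
A transmitter with $M\geq 2$ antennas sends independent uniform messages $W_1,W_2$, of rates $R_1,R_2$, to two single-antenna users. In this multiple-input single-output broadcast channel (MISO BC), user $i$ observes
\[
y_{i,t}=\hv_{i,t}^{\He}\xv_t+z_{i,t},\qquad t=1,\dots,n,
\]
where $\E\|\xv_t\|^2\leq P$ and the noises are i.i.d.\ $\CN(0,1)$. Each channel vector has zero mean and identity covariance. The vectors $\hv_{1,t},\hv_{2,t}$ are almost surely linearly independent, so the smaller eigenvalue $\lambda_t$ of their Gram matrix satisfies
\begin{equation}\label{eq:rank}
\lim_{\epsilon\to0}\Pr(\lambda_t<\epsilon)=0 .
\end{equation}
If the fading law varies with $P$, we read \eqref{eq:rank} uniformly in $P$.

A pair $(d_1,d_2)$ is achievable if, for arbitrarily large $n$, there are length-$n$ codes indexed by $P$ with $\liminf R_i/\log P\geq d_i$ and error probability $P_e\to0$ as $P\to\infty$. This is the reliability criterion used in \cite[Lemma~2]{CE}. The degrees-of-freedom (DoF) region is the closure of the set of achievable nonnegative pairs. Section~\ref{sec:limits} treats the convention in which $n\to\infty$ first.

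\subsection{Feedback process with predicted, current, and delayed CSIT}
The channel state information at the transmitter (CSIT) is a stream of estimates of past, present and future channels. Let $\Fc_t$ be everything delivered by time $t$, so that $\xv_t$ is a function of $(W_1,W_2,\Fc_t)$. Both receivers know the collection $\Omega$ of all channels and estimates. The messages, the noises and $\Omega$ are mutually independent. We write $\hat\hv_{i,t}$ for the \emph{current} estimate of $\hv_{i,t}$, held at time $t$, and $\check\hv_{i,t}$ for the \emph{delayed} estimate, held at time $t+\eta$, where $\eta$ is fixed and finite.

\subsection{Notation, conventions and assumptions}
The indices $i,j$ always denote different users. Logarithms are binary, $h(\cdot)$ is differential entropy, and $(a)^+=\max\{a,0\}$. The relations $\doteq$ and $\dotleq$ mean equality and inequality up to a factor $P^{o(1)}$.

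The following assumptions are taken from \cite{CE}. Feedback quality is described by exponents $0\leq\alpha_{i,t}\leq\beta_{i,t}\leq1$, where
\begin{equation}\label{eq:exp}
\E\|\hv_{i,t}-\hat\hv_{i,t}\|^2\doteq P^{-\alpha_{i,t}},\qquad
\E\|\hv_{i,t}-\check\hv_{i,t}\|^2\doteq P^{-\beta_{i,t}} .
\end{equation}
Their averages over $T$ consecutive slots tend to $\bar\alpha_i$ and $\bar\beta_i$ as $T\to\infty$, uniformly in the starting slot. The users are labeled so that $\bar\alpha_2\leq\bar\alpha_1$. The current error $\tilde\hv_{i,t}=\hv_{i,t}-\hat\hv_{i,t}$ is $\CN(0,\sigma_{i,t}^2I)$ and independent of $\Fc_t$.

For the outer bound only, we suppose that at least one of the following holds.
\begin{itemize}
\item[(A)] $M=2$.
\item[(B)] Each $\tilde\hv_{i,t}$ is independent of the collection formed by $\Fc_t$ and all channels before time $t$.
\item[(C)] Both channels are constant on common coherence blocks, and each $\tilde\hv_{i,t}$ is independent of the collection formed by $\Fc_t$, the channels of earlier blocks, and $\hv_{j,t}$.
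\end{itemize}
Case (A) allows any correlation of the errors across time and users. Case (B) allows any correlation across users, and includes fast fading and the time-correlated model of \cite{YKGY} with Gaussian errors. Case (C) includes the periodically evolving feedback of \cite{CE} for independent users and blocks. Remark~\ref{rem:scope} explains why some condition is needed when $M\geq3$.

\subsection{Prior work}
Maddah-Ali and Tse \cite{MAT} discovered that outdated CSIT increases the DoF, because the interference overheard by one user is of value to both. Kobayashi et al.\ \cite{KYGY} added imperfect current CSIT and proposed forwarding this interference in quantized form. Yang et al.\ \cite{YKGY} and Gou and Jafar \cite{GJ} then found the region for a constant, common current quality and perfect delayed CSIT.

Chen and Elia \cite{CE} obtained the general result considered here. Their scheme splits the messages among four private streams and a common stream, allocates power by a waterfilling-like recursion, and protects the common stream with an algebraic lattice code. It is then tuned, case by case, to seven corner points. A multi-antenna extension appears in \cite{CE2}. The closest simplification that we know is the scheme of Yi et al.\ \cite{YYGK}, which avoids corner points by mapping each DoF pair to a rate split and a power allocation. It assumes constant exponents and perfect delayed CSIT.

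From \cite{CE,YKGY,YYGK} we keep the shape of the precoder and the rounding of the interference. From \cite{CE,YYGK} we keep block-Markov encoding with backward decoding (see also \cite{SW}). The use of lists in feedback coding goes back at least to Ahlswede \cite{Ahl}. What we add is the sorting of the codebook after transmission, which takes the place of rate splitting and leaves one parameter per user.

The converses in \cite{CE,YKGY,YYGK} build a degraded channel, reduce to Gaussian inputs by an extremal inequality \cite{WLSSV}, and then bound an optimization over covariances. For fading that is i.i.d.\ in time, \cite{GJ,TJSP} use fictitious receivers instead. We keep the degraded channel and replace the remaining steps by Lemma~\ref{lem:proj}. That lemma is a one-letter counterpart of the aligned image sets bound of Davoodi and Jafar \cite{DJ}. Its proof adapts the averaging argument of Kaufman \cite{Kau} for projections of sets (see \cite{HK} for measures). None of these results is invoked in our proofs.

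\subsection{Structure of paper}
Section~\ref{sec:dof} states the two bounds and deduces the theorem. Section~\ref{sec:scheme} proves the inner bound, and Section~\ref{sec:conc} concludes. The appendix in Section~\ref{sec:outer} proves the outer bound, and the appendix in Section~\ref{sec:disc} discusses the assumptions.

\section{DoF region of the MISO BC}\label{sec:dof}

For a pair $(d_1,d_2)\geq0$, define
\begin{equation}\label{eq:m}
m_j=\min\Bigl\{d_j,\ \frac{d_j+\bar\alpha_i}{2},\ \bar\beta_i\Bigr\},\qquad j=1,2 .
\end{equation}

\begin{proposition}\label{prop:inner}
The DoF region contains every nonnegative pair with
\begin{equation}\label{eq:inner}
d_1+d_2\leq 1+m_j,\qquad j=1,2 .
\end{equation}
\end{proposition}

The three terms of \eqref{eq:m} turn \eqref{eq:inner} into
\begin{equation}\label{eq:three}
d_i\leq1,\qquad 2d_i+d_j\leq2+\bar\alpha_i,\qquad d_1+d_2\leq1+\bar\beta_i\qquad(i=1,2),
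\end{equation}
respectively. This is the whole inner bound of \cite[Proposition~1]{CE}, for delayed CSIT of any quality.

\begin{lemma}\label{lem:outer}
Under (A), (B) or (C), every pair in the DoF region satisfies $d_i\leq1$ and $2d_i+d_j\leq2+\bar\alpha_i$ for $i=1,2$.
\end{lemma}

\begin{theorem}[Chen and Elia]\label{thm:main}
Assume (A), (B) or (C). If
\[
\min\{\bar\beta_1,\bar\beta_2\}\geq\min\Bigl\{\frac{1+\bar\alpha_1+\bar\alpha_2}{3},\ \frac{1+\bar\alpha_2}{2}\Bigr\},
\]
then the DoF region consists of the nonnegative pairs with
\begin{equation}\label{eq:region}
d_1\leq1,\qquad d_2\leq1,\qquad 2d_1+d_2\leq2+\bar\alpha_1,\qquad d_1+2d_2\leq2+\bar\alpha_2 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:outer} shows that \eqref{eq:region} is necessary. Adding the last two inequalities of \eqref{eq:region} gives $d_1+d_2\leq1+(1+\bar\alpha_1+\bar\alpha_2)/3$. Adding the first and the last gives $d_1+d_2\leq1+(1+\bar\alpha_2)/2$. Hence \eqref{eq:region} implies \eqref{eq:three}, and Proposition~\ref{prop:inner} applies.
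\end{IEEEproof}

\begin{remark}\label{rem:scope}
In \cite{CE} the theorem is stated for all $M$, with the current error assumed independent of the \emph{estimates} only. In that form it is false for $M\geq3$, as Section~\ref{sec:counter} shows. The converse in \cite{CE} conditions on a variable $U$ that contains the past \emph{channels}, and then averages over the current error as if it were independent of $U$. That step requires (B). Theorem~\ref{thm:main} therefore covers every case that the original argument establishes, and (A) and (C) go beyond them. We make no outer-bound claim for other models with $M\geq3$, such as block fading with errors correlated across users.
\end{remark}

\section{Universal encoding-decoding scheme}\label{sec:scheme}

We first describe the count behind Proposition~\ref{prop:inner}. In a phase of $T$ slots, user $j$ has $P^{Td_j}$ possible messages. After the phase, these are sorted into about $P^{T(d_j-m_j)}$ lists of size about $P^{Tm_j}$, so that all messages in a list cause the same interference at user $i$. The next phase carries the two list indices. Knowing them, user $j$ cancels its interference. It must then find one message in its own list, together with the two indices from the phase before. The number of candidates has exponent
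\[
m_j+(d_1-m_1)+(d_2-m_2)=d_1+d_2-m_i ,
\]
and \eqref{eq:inner} says that this is at most the one DoF of a receive antenna.

We now give the proof. Multiplying a pair in \eqref{eq:three} by a factor below $1$ makes all the inequalities strict. Since the DoF region is closed, we may thus fix $\epsilon>0$ and assume
\begin{equation}\label{eq:slack}
d_1+d_2+7\epsilon\leq1+m_j,\qquad j=1,2 .
\end{equation}

\subsection{Encoding}

\paragraph{Power allocation}
Since $0\leq m_j\leq\bar\beta_i$, there are $\theta_j,\theta_j'\in[0,1]$ with $\theta_j\bar\alpha_i=\min\{m_j,\bar\alpha_i\}$ and $\theta_j'(\bar\beta_i-\bar\alpha_i)=(m_j-\bar\alpha_i)^+$. Put
\[
\ell_{j,t}=\theta_j'(\beta_{i,t}-\alpha_{i,t}),\qquad \delta_{j,t}=\theta_j\alpha_{i,t}+\ell_{j,t},
\]
so that $0\leq\ell_{j,t}\leq\delta_{j,t}\leq\alpha_{i,t}+\ell_{j,t}\leq\beta_{i,t}$. The long-term average of $\delta_{j,t}$ is $m_j$. That of $\ell_{j,t}$ is $(m_j-\bar\alpha_i)^+$, which is at most $d_j-m_j$ by \eqref{eq:m}. Take $T$ so large that, over any $T$ consecutive slots,
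\begin{equation}\label{eq:avg}
\sum_t\delta_{j,t}\geq T(m_j-\epsilon),\qquad \sum_t\ell_{j,t}\leq T(d_j-m_j+\epsilon).
\end{equation}
We use phases $\Bc_1,\dots,\Bc_{S+1}$ of $T$ slots, each followed by $\eta$ idle slots. Thus $n=(S+1)(T+\eta)$, and the delayed estimates for a phase arrive before the next phase starts.

By Markov's inequality, \eqref{eq:rank} and \eqref{eq:exp}, there is a $\rho=\rho(P)\to\infty$ with $\rho\doteq1$ such that, with probability tending to one,
\begin{equation}\label{eq:good}
\|\hv_{i,t}\|^2\leq\rho,\quad \lambda_t\geq\frac1\rho,\quad
\|\hv_{i,t}-\hat\hv_{i,t}\|^2\leq\rho P^{-\alpha_{i,t}},\quad
\|\hv_{i,t}-\check\hv_{i,t}\|^2\leq\rho P^{-\beta_{i,t}}
\end{equation}
for both users and all $t\leq n$.

\paragraph{Codebooks}
The number of messages per phase, the list size, and the number of list indices of user $j$ are
\[
N_j=\lceil P^{Td_j}\rceil,\qquad L_j=\lceil P^{T(m_j-2\epsilon)}\rceil,\qquad K_j=\lceil P^{T(d_j-m_j+3\epsilon)}\rceil .
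\]
For every slot $t$, draw independent vectors $\cv_t(k)\sim\CN(0,PI)$, one for each of the $K_1K_2$ index pairs $k$, and $\xiv_{j,t}(w)\sim\CN(0,I)$, one for each user $j$ and message $w\leq N_j$. The private codeword of $w$ is
\[
\uv_{j,t}(w)=\Sigma_{j,t}^{1/2}\xiv_{j,t}(w),\qquad \Sigma_{j,t}=P^{\ell_{j,t}}I+P^{\delta_{j,t}}Q_{i,t},
\]
where $Q_{i,t}$ is the orthogonal projection onto $\hat\hv_{i,t}^{\perp}$.

\paragraph{Sorting the codebook}
Once phase $s\leq S$ is over, let $q_{j,t}(w)$ be the point nearest to $\check\hv_{i,t}^{\He}\uv_{j,t}(w)$ among the Gaussian integers of modulus at most $2\rho P^{\ell_{j,t}/2}$. Call $(q_{j,t}(w))_{t\in\Bc_s}$ the \emph{pattern} of $w$. By \eqref{eq:avg}, the number of possible patterns is $\dotleq P^{T(d_j-m_j+\epsilon)}$.

Group the $N_j$ messages by pattern, and cut each group into lists of $L_j$ messages, with at most one shorter list per group. For large $P$, the number of lists is at most
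\[
N_j/L_j+(\text{number of patterns})\leq K_j .
\]
The lists are formed and numbered by a fixed rule, so both receivers can reproduce them. Let $k_{j,s}$ be the index of the list containing the message $w_{j,s}$ sent in phase $s$. Put $k_s=(k_{1,s},k_{2,s})$ and $k_0=(1,1)$.

\paragraph{Transmission}
For $t\in\Bc_s$ the transmitter sends
\begin{equation}\label{eq:x}
\xv_t=\rho^{-1/2}\bigl(\cv_t(k_{s-1})+\uv_{1,t}(w_{1,s})+\uv_{2,t}(w_{2,s})\bigr),
\end{equation}
omitting the private terms when $s=S+1$. If $\|\xv_t\|^2>P$, it sends zero instead, so every codebook meets the power constraint. This has probability at most $5M/\rho\to0$ per slot, so it suffices to analyze \eqref{eq:x}.

\subsection{Decoding}
User $j$ works backwards from the last phase. Suppose that it knows $k_s$. It then knows a list containing $w_{j,s}$, and it knows the pattern of $w_{i,s}$. It looks for the unique pair $(k,w)$, with $w$ in that list, such that
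\begin{equation}\label{eq:test}
\bigl|\sqrt\rho\,y_{j,t}-q_{i,t}(w_{i,s})-\hv_{j,t}^{\He}\bigl(\cv_t(k)+\uv_{j,t}(w)\bigr)\bigr|\leq\rho\qquad\text{for all }t\in\Bc_s ,
\end{equation}
and takes it as $(k_{s-1},w_{j,s})$. The recursion starts in phase $S+1$, where the same test without $q$ and $\uv$ is used to find $k_S$.

Fix the messages and an $\Omega$ satisfying \eqref{eq:good}. We show that each step, given the correct $k_s$, fails with vanishing probability over the codebooks and the noise. We use the fact that a $\CN(\mu,v)$ variable lies in a given disc of radius $\rho$ with probability at most $\rho^2/v$.

\paragraph{The true pair passes}
Since $Q_{i,t}\hat\hv_{i,t}=0$, \eqref{eq:good} gives, for either order of the users,
\begin{align}
\check\hv_{i,t}^{\He}\Sigma_{j,t}\check\hv_{i,t}
&\leq P^{\ell_{j,t}}\|\check\hv_{i,t}\|^2+P^{\delta_{j,t}}\|\check\hv_{i,t}-\hat\hv_{i,t}\|^2\leq8\rho P^{\ell_{j,t}},\label{eq:leak}\\
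(\hv_{i,t}-\check\hv_{i,t})^{\He}\Sigma_{j,t}(\hv_{i,t}-\check\hv_{i,t})
&\leq2\rho P^{\delta_{j,t}-\beta_{i,t}}\leq2\rho.\label{eq:resid}
\end{align}
For the true pair, the expression inside the modulus in \eqref{eq:test} is
\[
\sqrt\rho\,z_{j,t}+(\hv_{j,t}-\check\hv_{j,t})^{\He}\uv_{i,t}(w_{i,s})+\bigl(\check\hv_{j,t}^{\He}\uv_{i,t}(w_{i,s})-q_{i,t}(w_{i,s})\bigr).
\]
The first two terms have total variance at most $3\rho$, by \eqref{eq:resid}. The third has modulus at most $1$ unless $|\check\hv_{j,t}^{\He}\uv_{i,t}(w_{i,s})|>\rho P^{\ell_{i,t}/2}$, which by \eqref{eq:leak} has probability at most $8/\rho$. So the true pair passes with probability $1-O(1/\rho)$.

\paragraph{No wrong index passes}
If $k\neq k_{s-1}$, the variables $\hv_{j,t}^{\He}\cv_t(k)$, $t\in\Bc_s$, are independent Gaussians of variance at least $P\lambda_t\geq P/\rho$. They are also independent of the list and of the other terms in \eqref{eq:test}. Each such candidate therefore passes with probability at most $(\rho^3/P)^T$. As $L_j\leq2P^{Tm_j}$, the union bound and \eqref{eq:slack} give a total of
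\[
K_1K_2L_j(\rho^3/P)^T\dotleq P^{T(d_1+d_2-m_i-1+6\epsilon)}\leq P^{-T\epsilon}.
\]
This bound also covers phase $S+1$.

\paragraph{No wrong message passes with the true index}
Fix $w\neq w_{j,s}$. Condition on the noise, on all other codewords, and on the numbers $\check\hv_{i,t}^{\He}\uv_{j,t}(w)$, $t\in\Bc_s$. This fixes the lists and every term of \eqref{eq:test} except $\hv_{j,t}^{\He}\uv_{j,t}(w)$. These remaining terms are still Gaussian and independent across $t$. We claim that the test at slot $t$ is passed with conditional probability $\dotleq P^{-\delta_{j,t}}$.

Drop the indices on $\delta,\ell,\Sigma$. The claim is trivial if $P^\delta\leq4\rho^2$. Otherwise \eqref{eq:good} and $\delta\leq\beta_{i,t}$ give $\|\hv_{i,t}-\check\hv_{i,t}\|\leq1/(2\sqrt\rho)$. Since $\lambda_t\geq1/\rho$, both singular values of $A=[\hv_{j,t}\ \ \check\hv_{i,t}]$ are then at least $1/(2\sqrt\rho)$. The plane spanned by the columns of $A$ contains a unit vector orthogonal to $\hat\hv_{i,t}$. Hence the quadratic form $\Sigma$, restricted to this plane, has one eigenvalue at least $P^\delta$ and the other at least $P^\ell$. By \eqref{eq:leak}, the conditional variance of $\hv_{j,t}^{\He}\uv_{j,t}(w)$ is
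\[
\frac{\det(A^{\He}\Sigma A)}{\check\hv_{i,t}^{\He}\Sigma\check\hv_{i,t}}
\geq\frac{\det(A^{\He}A)\,P^{\delta+\ell}}{8\rho P^{\ell}}\geq\frac{P^\delta}{128\rho^3},
\]
which proves the claim.

By \eqref{eq:avg}, a wrong message that lies in the list thus passes with probability $\dotleq P^{-T(m_j-\epsilon)}$. The list holds at most $L_j-1\leq P^{T(m_j-2\epsilon)}$ wrong messages, so the total is again $\dotleq P^{-T\epsilon}$.

\subsection{Calculating the achieved DoF}
There are $2(S+1)$ decoding steps, and the bounds above are uniform over the messages and over all $\Omega$ satisfying \eqref{eq:good}. The error probability averaged over the codebooks therefore tends to zero, and so it does for some fixed choice of codebooks for each $P$. User $j$ obtains
\[
\frac{S}{S+1}\cdot\frac{T}{T+\eta}\cdot d_j
\]
DoF. Letting $S$ and $T$ grow proves Proposition~\ref{prop:inner}.\hfill$\blacksquare$

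\section{Conclusions}\label{sec:conc}
The three kinds of constraint in the Chen--Elia inner bound are three limits on the size of a list. A list is no larger than the codebook, which gives $m_j\leq d_j$. Separating its members takes power, and the list index must describe the resulting interference, which gives $m_j-\bar\alpha_i\leq d_j-m_j$. The transmitter must be able to compute that interference to noise level, which gives $m_j\leq\bar\beta_i$. The outer bound, proved next, matches the first two limits, and sufficiently good delayed CSIT makes the third irrelevant.

\section{Appendix - Proof of outer bound Lemma}\label{sec:outer}

\subsection{Comparing a fixed channel with an uncertain channel}

\begin{lemma}\label{lem:proj}
Let $V$ be a subspace of $\C^M$, and fix $\av\in V$, $\muv\in\C^M$ and $\sigma,\epsilon>0$. Let $\gv=\muv+\sigma\xiv$, where $\xiv$ is a standard complex Gaussian vector in $V$. Let $\xv$, $\gv$ and $z\sim\CN(0,1)$ be independent, with $\E\|\xv\|^2<\infty$. Then
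\[
h(\av^{\He}\xv+z)\leq(1+\epsilon)\Bigl[h(\gv^{\He}\xv+z\,|\,\gv)+\log\Bigl(2+\frac{\|\av\|^2}{\sigma^2}\Bigr)\Bigr]+\log\frac\pi\epsilon .
\]
\end{lemma}

\begin{IEEEproof}
Let $\xv'$ be an independent copy of $\xv$, let $\E'$ average over $\xv'$ only, and let $\Delta$ be the projection of $\xv-\xv'$ onto $V$. We compare both entropies with
\[
\Phi=-\E\log\E'\frac{1}{1+\sigma^2\|\Delta\|^2}.
\]
For $X\sim\CN(\mu,v)$ one has $\E e^{-|X|^2}=e^{-|\mu|^2/(1+v)}/(1+v)\leq1/(1+v)$. Write out the density of $\gv^{\He}\xv+z$ given $\gv$, and move the average over $\gv$ inside the logarithm by Jensen's inequality. This gives
\[
h(\gv^{\He}\xv+z\,|\,\gv)=\log\pi-\E\log\E' e^{-|\gv^{\He}(\xv-\xv')+z|^2}\geq\Phi .
\]
Next, $f(y)=\frac\epsilon\pi\,\E'(1+|y-\av^{\He}\xv'|^2)^{-1-\epsilon}$ is a probability density on $\C$. Nonnegativity of relative entropy, followed by Jensen's inequality for the power $1+\epsilon$, gives
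\[
h(\av^{\He}\xv+z)\leq-\E\log f(\av^{\He}\xv+z)\leq\log\frac\pi\epsilon-(1+\epsilon)\,\E\log\E'\frac{1}{1+|\av^{\He}\Delta+z|^2}.
\]
By Cauchy--Schwarz,
\[
1+|\av^{\He}\Delta+z|^2\leq\bigl(1+|z|^2+\|\av\|^2/\sigma^2\bigr)\bigl(1+\sigma^2\|\Delta\|^2\bigr).
\]
Since $\E|z|^2=1$, we obtain $h(\av^{\He}\xv+z)\leq\log(\pi/\epsilon)+(1+\epsilon)[\Phi+\log(2+\|\av\|^2/\sigma^2)]$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:outer}}
We prove $d_2\leq1$ and $d_1+2d_2\leq2+\bar\alpha_2$. The other two bounds follow by exchanging the users.

Add independent noise $\nuv_t\sim\CN(0,I)$ at the input, and write
\[
\tilde\xv_t=\xv_t+\nuv_t,\qquad \tilde y_{i,t}=\hv_{i,t}^{\He}\tilde\xv_t+z_{i,t}.
\]
Let $\Pi_t$ be the plane spanned by $\hv_{1,t},\hv_{2,t}$. Let $\vv_t\in\C^2$ be the projection of $\tilde\xv_t$ onto $\Pi_t$, in an orthonormal basis that depends on $\Pi_t$ alone. Then $\tilde y_{i,t}$ is a function of $(\vv_t,\Omega,z_{i,t})$. Put
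\[
U_t=(\vv_1,\dots,\vv_{t-1},W_2,\Omega),\qquad p_t=\E\bigl[\|\tilde\xv_t\|^2\,\big|\,\Omega\bigr].
\]
Since $\E p_t\leq P+M$ and Gaussians maximize entropy,
\begin{equation}\label{eq:power}
h(\tilde y_{i,t}|\Omega)\leq\E\log\bigl[\pi e(1+\|\hv_{i,t}\|^2)(1+p_t)\bigr]\leq\log P+O(1).
\end{equation}

\paragraph{Rate bounds}
Let $r_i=I(W_i;\tilde y_i^n|\Omega)$. Given $\Omega$, the pair $(\tilde y_i^n,\nuv^n)$ determines $y_i^n$. Fano's inequality therefore gives
\begin{equation}\label{eq:fano}
(1-P_e)nR_i-1\leq I(W_i;\tilde y_i^n,\nuv^n|\Omega)\leq r_i+I(\nuv^n;\tilde y_i^n|W_1,W_2,\Omega)\leq r_i+n\log(1+M).
\end{equation}
Moreover,
\begin{align}
r_1&\leq I(W_1;\vv^n|W_2,\Omega)\leq\sum_t h(\vv_t|U_t),\label{eq:r1}\\
r_2&=h(\tilde y_2^n|\Omega)-\sum_t h(\tilde y_{2,t}|\tilde y_2^{t-1},W_2,\Omega)\leq n\log P-\sum_t h(\tilde y_{2,t}|U_t)+O(n).\label{eq:r2}
\end{align}
In \eqref{eq:r1} we used $h(\vv^n|W_1,W_2,\Omega)=2n\log\pi e>0$. In \eqref{eq:r2} we used \eqref{eq:power} and added $U_t$ to the conditioning, after which $\tilde y_2^{t-1}$ reveals only past receiver noise. As $h(\tilde y_{2,t}|U_t)\geq h(z_{2,t})>0$, this already gives $d_2\leq1$.

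\paragraph{From the plane to the two outputs}
Given $\Omega$ and $(\tilde y_{1,t},\tilde y_{2,t})$, we may estimate $\vv_t$ either by zero or by inverting the channel. The better choice has mean squared error at most
\[
\min\{p_t,2/\lambda_t\}\leq(2+p_t/P)\min\{P,1/\lambda_t\}.
\]
Hence $h(\vv_t|\tilde y_{1,t},\tilde y_{2,t},U_t)\leq2\,\E\log\min\{P,1/\lambda_t\}+O(1)$. For each $\epsilon\in(0,1)$ the expectation is at most $\log(1/\epsilon)+\Pr(\lambda_t<\epsilon)\log P$, so by \eqref{eq:rank} it is at most $o(\log P)$. It follows that
\begin{equation}\label{eq:plane}
h(\vv_t|U_t)\leq I(\vv_t;\tilde y_{1,t},\tilde y_{2,t}|U_t)+o(\log P)\leq h(\tilde y_{1,t}|U_t)+h(\tilde y_{2,t}|U_t)+o(\log P).
\end{equation}

\paragraph{Comparing the two outputs}
Fix $t$, and choose a function $\Gc$ of $\Omega$ and a subspace $V\ni\hv_{1,t}$ as follows.
\begin{itemize}
\item Under (A), let $\Gc=\Fc_t$ and $V=\C^2$.
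\item Under (B), let $\Gc$ consist of $\Fc_t$ and the channels before time $t$, and let $V=\C^M$.
\item Under (C), let $V=\C\hv_{1,t}$. Let $\Gc$ consist of $\Fc_t$, the channels of earlier blocks, $\hv_{1,t}$, and the component of $\tilde\hv_{2,t}$ orthogonal to $V$.
\end{itemize}
In each case, given $\Gc$, the subspace $V$ is fixed and $\hv_{2,t}$ has the law of $\gv$ in Lemma~\ref{lem:proj}, with $\sigma=\sigma_{2,t}$. Also, $\Gc$ determines $\Pi_1,\dots,\Pi_{t-1}$. Indeed, under (A) every plane is $\C^2$, and under (C) the plane of the current block does not depend on the component of $\hv_{2,t}$ along $\hv_{1,t}$.

Let $Z=(\vv_1,\dots,\vv_{t-1},W_2,\Gc)$. Then $(\tilde\xv_t,Z)$ is a function of $\Gc$ and of $(W_1,W_2,\nuv^t)$, and the latter is independent of $\Omega$. So, given $Z$, the input $\tilde\xv_t$ is independent of $\Omega$, and $\Omega$ has the same law as it has given $\Gc$. In particular, $h(\tilde y_{i,t}|U_t)=h(\tilde y_{i,t}|Z,\hv_{i,t})$. Apply Lemma~\ref{lem:proj} for each value of $Z$ and each value $\av$ of $\hv_{1,t}$, with $\gv$ distributed as $\hv_{2,t}$ given $Z$ alone. Averaging, with $\E\|\hv_{1,t}\|^2=M$, gives
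\[
h(\tilde y_{1,t}|U_t)\leq(1+\epsilon)\bigl[h(\tilde y_{2,t}|U_t)+\log(2+M/\sigma_{2,t}^2)\bigr]+\log(\pi/\epsilon).
\]
The bracket is $O(\log P)$ by \eqref{eq:exp} and \eqref{eq:power}. Taking $\epsilon=1/\log P$, we get
\begin{equation}\label{eq:compare}
h(\tilde y_{1,t}|U_t)\leq h(\tilde y_{2,t}|U_t)+\alpha_{2,t}\log P+o(\log P).
\end{equation}

Substitute \eqref{eq:plane} and \eqref{eq:compare} into \eqref{eq:r1}, and add twice \eqref{eq:r2}. The entropies cancel, and \eqref{eq:fano} yields
\begin{equation}\label{eq:final}
(1-P_e)(R_1+2R_2)\leq\Bigl(2+\frac1n\sum_{t=1}^n\alpha_{2,t}\Bigr)\log P+o(\log P).
\end{equation}
Dividing by $\log P$ and letting $P\to\infty$ and then $n\to\infty$ gives $d_1+2d_2\leq2+\bar\alpha_2$.\hfill$\blacksquare$

\section{Appendix - Discussion on the assumptions}\label{sec:disc}

\subsection{Independence of errors and estimates does not suffice for $M\geq3$}\label{sec:counter}
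The example is an instance of the blind interference alignment of Jafar \cite{Jaf} and Wang et al.\ \cite{WGJ}. Let $M\geq3$. User~1 draws a new channel in every slot, and user~2 draws one every three slots. All draws are independent and $\CN(0,I)$, and each is the sum of an estimate and an independent $\CN(0,P^{-1}I)$ error. The estimate for user~1 is delivered at once, and the estimate for user~2 is delivered when its three slots are over. Until delivery, the transmitter's estimate is zero.

Every current error is Gaussian and independent of $\Fc_t$. With $\eta=3$ we have $\bar\alpha_1=\bar\beta_1=\bar\beta_2=1$ and $\bar\alpha_2=0$, so \eqref{eq:region} would require $d_1+2d_2\leq2$.

Over a coherence block $t=1,2,3$ of user~2, send $\xv_t=\av+\ev_tb_t$. Here $\av$ carries three symbols for user~1 on the first three antennas, $b_1,b_2$ are symbols for user~2, $b_3=0$, and $\ev_t$ is a unit vector orthogonal to $\hat\hv_{1,t}$. All five symbols have power of order $P$. User~1 sees $\hv_{1,t}^{\He}\av$ plus a disturbance of bounded power, which gives three almost surely independent equations. User~2 removes $\av$ by forming
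\[
y_{2,t}-y_{2,3}=\hv_{2,1}^{\He}\ev_t\,b_t+z_{2,t}-z_{2,3},\qquad t=1,2 .
\]
Each symbol thus carries one DoF. So $(1,2/3)$ lies in the DoF region, although $d_1+2d_2=7/3$.

\subsection{Reliability at a fixed SNR}\label{sec:limits}
One may instead require $P_e\to0$ as $n\to\infty$ for each fixed $P$. Suppose that the limits in \eqref{eq:rank} and \eqref{eq:exp} are uniform in $t$. Then the remainder in \eqref{eq:final} is uniform in $n$, and the outer bound follows unchanged.

For the inner bound, repeat the code of Section~\ref{sec:scheme} on consecutive frames, with independent codebooks and a common $\rho$. Given $\Omega$ and the messages, the frames fail independently, and a frame satisfying \eqref{eq:good} fails with probability $o(1)$ as $P\to\infty$. Suppose that the process is ergodic in the weak sense that the long-run fraction of frames violating \eqref{eq:good} is almost surely at most the supremum of their violation probabilities. The long-run fraction of failed frames is then $o(1)$. For each user, an outer code with one symbol per frame corrects this fraction of errors at rate $1-o(1)$, by the Gilbert--Varshamov bound. The DoF are therefore the same.

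\end{document}
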